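\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\rO{\mathrm{O}}
\newcommand\cU{\mathcal{U}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Recovering planar networks and lattices from a few spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Jacobi matrix is determined by two spectra: its own, and the one left after deleting its first row and column. We study the same question for symmetric matrices supported on a graph, where each accessible vertex supplies one extra spectrum. Burgarth and Maruyama asked how few accessible vertices suffice. The known answers use zero forcing sets, whose size grows with the network. We show that, for generic weights, a number of vertices independent of the size is enough for polyhedral graphs and for lattices. On every $3$-connected planar graph, three vertices determine the matrix up to finitely many possibilities. On every $4$-connected triangulation, four vertices determine it up to signs. Both numbers are best possible. On a $d$-dimensional grid, $d$ vertices give finiteness, which is optimal for large grids, and $d+1$ give uniqueness. We apply these results to recover a network of masses and springs from its natural frequencies.
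\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of inverse spectral theory says that two spectra determine a chain. Let $A$ be a real symmetric tridiagonal matrix with nonzero entries next to the diagonal. Its eigenvalues, together with the eigenvalues left after deleting its first row and column, determine $A$ up to the signs of the off-diagonal entries \cite{GK,Hoc}. In mechanical terms, a chain of masses and springs can be recovered from its natural frequencies, measured once with an end free and once with that end clamped; see \cite{Gla}.

Much less is known when the chain is replaced by a network. Burgarth and Maruyama \cite{BM} call the set of accessible vertices a \emph{gateway}, and they ask how small it can be if all the couplings are to be recovered. They also point to the problem for masses and springs as open, even in two dimensions.

The main general result concerns \emph{zero forcing sets}. A set of vertices is zero forcing if it grows to the whole graph under the following rule: a member with exactly one neighbor outside the set adds that neighbor. Given the signs of the couplings, the matrix is determined by its eigenvalues and the entries of its eigenvectors on such a set \cite{BM}. Versions for transfer functions and for spectroscopic data appear in \cite{WTC} and \cite{BA}. Related work recovers band matrices from the spectra of nested submatrices \cite{BG,MaS}, and recovers graphs from spectral data on their boundary \cite{BILL}. For two-dimensional lattices, these methods use a number of vertices or spectra that grows with the lattice. In particular, the size of a zero forcing set is at least the treewidth \cite{Bar}, so it is at least $m$ for the $m\times m$ grid.

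A parameter count suggests that far less is needed. A matrix supported on a planar graph with $n$ vertices has fewer than $4n$ unknown entries, and each spectrum supplies about $n$ numbers. We show that this count is the truth for generic matrices on polyhedral graphs.

Let $G=(V,E)$ be a simple graph. Let $S(G)$ be the vector space of real symmetric $V\times V$ matrices $A$ with $A_{uv}=0$ whenever $u\neq v$ and $uv\notin E$. Write $A(c)$ for the matrix obtained by deleting row and column $c$. For $C\subseteq V$, let $\sigma_C(A)$ be the list of the characteristic polynomials of $A$ and of the matrices $A(c)$, $c\in C$. Thus $\sigma_C(A)$ records $|C|+1$ spectra. It is unchanged if $A$ is replaced by $DAD$, where $D$ is a \emph{sign matrix}, that is, a diagonal matrix with diagonal entries $\pm1$.

We call $C$ a \emph{local gateway} of $G$ if, for generic $A\in S(G)$, only finitely many $A'\in S(G)$ satisfy $\sigma_C(A')=\sigma_C(A)$. We call $C$ a \emph{gateway} if, for generic $A$, every such $A'$ equals $DAD$ for a sign matrix $D$. No genericity is assumed of $A'$. Our first theorem says that four spectra leave finitely many possibilities.

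\begin{theorem}\label{thm:planar-local}
Let $G$ be a $3$-connected planar graph. Any three vertices on a common face form a local gateway of $G$.
\end{theorem}

With more connectivity, a fifth spectrum removes the ambiguity. The next theorem covers, in particular, all $4$-connected triangulations.

\begin{theorem}\label{thm:planar-global}
Let $G$ be a $4$-connected planar graph in which all faces, with at most two exceptions, are triangles. The four vertices of any two triangles with a common edge form a gateway of $G$.
\end{theorem}

In neither theorem can the number of vertices or the connectivity be lowered. Our third theorem treats lattices of every dimension, for which the gateway in \cite{BM} is a whole side or face. The $m_1\times\cdots\times m_d$ \emph{grid} is the Cartesian product of paths with $m_1,\dots,m_d$ vertices.

\begin{theorem}\label{thm:grid}
Let $G$ be the $m_1\times\cdots\times m_d$ grid, with $d\geq2$ and all $m_i\geq2$.
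\begin{enumerate}
\item The $d$ neighbors of a corner form a local gateway.
\item Together with the opposite corner, they form a gateway.
\item If $\sum_i 1/m_i\leq1$, then every local gateway has at least $d$ vertices.
\end{enumerate}
\end{theorem}

For example, four spectra determine a generic matrix on a square grid of any size, up to signs.

Here is the plan. Section~\ref{sec:background} fixes notation. Section~\ref{sec:same} describes the matrices that share their spectra with a generic one. Section~\ref{sec:finite} gives a criterion for local gateways in terms of shortest paths, valid for all graphs, and deduces Theorems~\ref{thm:planar-local} and \ref{thm:grid}(1). Section~\ref{sec:unique} passes from finiteness to uniqueness and proves Theorems~\ref{thm:planar-global} and \ref{thm:grid}(2). Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:springs} applies the results to masses and springs.

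\section{Background and notation}\label{sec:background}

\noindent\textbf{Graphs and matrices.}
Throughout, $n=|V|\geq2$ and $\{e_v\mid v\in V\}$ is the standard basis of $\R^V$. For $B\subseteq V$, let $\R^B$ be the span of the $e_v$ with $v\in B$. Let $N(B)$ be the set of vertices outside $B$ that have a neighbor in $B$. Deleting the rows and columns indexed by $B$ gives a surjective linear map $S(G)\to S(G-B)$, which we denote by $A\mapsto A(B)$. Define
\[
\rO_C=\{Q\in\R^{V\times V}\mid Q^\top Q=I,\ Qe_c=\pm e_c\text{ for all }c\in C\}.
\]
Then $\sigma_C(QAQ^\top)=\sigma_C(A)$ for every symmetric $A$ and every $Q\in\rO_C$. If $A$ has eigenvalues $\lambda_i$ and orthonormal eigenvectors $x_i$, then
\begin{equation}\label{eq:weyl}
\frac{\det(zI-A(c))}{\det(zI-A)}=\big[(zI-A)^{-1}\big]_{cc}=\sum_{i=1}^n\frac{x_i(c)^2}{z-\lambda_i}.
\end{equation}
So, when the eigenvalues are simple, $\sigma_C(A)$ determines $x_i(c)^2$ for all $i$ and all $c\in C$; see \cite{DPTZ} for the history of this identity.

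\medskip
\noindent\textbf{Genericity.}
A property holds for \emph{generic} $A\in S(G)$ if it holds outside a proper algebraic subset. We use the following facts about semialgebraic sets \cite[Chapter 2]{BCR}. Polynomial maps send semialgebraic sets to semialgebraic sets and do not increase dimension. A semialgebraic set has the same dimension as its Zariski closure. A semialgebraic surjection has a semialgebraic section. A semialgebraic map on an open set is smooth on a dense open subset.

Any set that contains a local gateway is a local gateway. Local gateways are detected by a rank condition.

\begin{lemma}\label{lem:rank}
If the polynomial map $\sigma_C$ on $S(G)$ has injective differential at some point, then $C$ is a local gateway. Otherwise, every point of a dense open subset of $S(G)$ lies on a nonconstant smooth curve along which $\sigma_C$ is constant, and $C$ is not a local gateway.
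\end{lemma}

\begin{proof}
In the first case, the set $Z$ where the differential is not injective is a proper algebraic subset. The Zariski closure $Y$ of $\sigma_C(Z)$ has dimension less than $\dim S(G)$. Since $\sigma_C$ is an immersion somewhere, $\sigma_C^{-1}(Y)$ is a proper algebraic subset. The fiber through a point outside $\sigma_C^{-1}(Y)$ avoids $Z$. It is therefore an algebraic set all of whose points are isolated, so it is finite. In the second case, apply the constant rank theorem on the dense open set where the rank is maximal.
\end{proof}

\section{Matrices with the same spectra}\label{sec:same}

By \eqref{eq:weyl}, the spectra give the eigenvector entries on $C$ only up to sign. In this section we show that, generically, the lost signs carry no information.

\begin{proposition}\label{prop:orbit}
Let $G$ be connected, let $C$ be nonempty, and let $A\in S(G)$ be generic. Then $A$ has simple eigenvalues and no eigenvector of $A$ has a zero entry. A real symmetric $V\times V$ matrix $A'$ satisfies $\sigma_C(A')=\sigma_C(A)$ if and only if $A'=QAQ^\top$ for some $Q\in\rO_C$.
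\end{proposition}

The proof needs two lemmas. The first describes eigenvectors near a diagonal matrix, and it is also the main tool of Section~\ref{sec:finite}.

Give the edges of a connected graph $G$ positive integer lengths $\ell_e$ such that any two vertices $v,c$ are joined by a unique shortest path $\gamma_{vc}$. Denote the length of this path by $\ell(v,c)$. For $\delta\in\R^V$ with distinct entries, $b\in\R^E$ and $t\in\R$, put
\[
H_t(\delta,b)=\diag(\delta)+\sum_{uv\in E}b_{uv}\,t^{\ell_{uv}}\,(e_ue_v^\top+e_ve_u^\top)\in S(G).
\]
Near $t=0$ this matrix has simple eigenvalues $\lambda_v$ and unit eigenvectors $x_v$, indexed by $v\in V$. They are analytic in $(\delta,b,t)$ and equal $\delta_v$ and $e_v$ at $t=0$.

\begin{lemma}\label{lem:expansion}
The function $t^{-\ell(v,c)}x_v(c)$ extends analytically to $t=0$, where its value is
\[
g_{vc}(\delta,b)=\prod_{e\in E(\gamma_{vc})}b_e\prod_{y\in V(\gamma_{vc})\setminus\{v\}}\frac1{\delta_v-\delta_y}.
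\]
\end{lemma}

\begin{proof}
For small $t$, the number $x_v(v)x_v(c)$ equals $\frac1{2\pi \mathrm i}\oint[(zI-H_t)^{-1}]_{vc}\,dz$, where the integral is over a small circle around $\delta_v$. On this circle, expand the resolvent as a Neumann series around $\diag(\delta)$. This gives a sum over the walks $v=y_0,y_1,\dots,y_r=c$ in $G$ of the terms
\[
\prod_{j=1}^r b_{y_{j-1}y_j}\,t^{\ell_{y_{j-1}y_j}}\ \prod_{j=0}^r\frac1{z-\delta_{y_j}}.
\]
The only walk of least length is $\gamma_{vc}$, and its term has residue $t^{\ell(v,c)}g_{vc}$ at $\delta_v$. The claim follows because $x_v(v)=1$ at $t=0$.
\end{proof}

\begin{lemma}\label{lem:subsums}
Let $G$ be connected and let $c\neq c'$ be vertices. A generic $A\in S(G)$ has simple eigenvalues, and its orthonormal eigenvectors satisfy $\sum_{i\in J}x_i(c)x_i(c')\neq0$ for every nonempty proper set $J$ of indices.
\end{lemma}

\begin{proof}
The eigenvalues are generically simple, since $S(G)$ contains the diagonal matrices. Let $\chi$ be the characteristic polynomial of $A$, and let $p(z)$ be the $(c,c')$ entry of the adjugate of $zI-A$. Then $x_i(c)x_i(c')=p(\lambda_i)/\chi'(\lambda_i)$. The expression
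\[
\prod_J\ \sum_{i\in J}p(\lambda_i)\prod_{j\neq i}\chi'(\lambda_j)
\]
is symmetric in the eigenvalues, so it is a polynomial in $A$. It is therefore enough to find one matrix with the stated property.

We may replace $G$ by a spanning tree. Give its edges distinct powers of two as lengths, and consider $H_t(\delta,b)$ with all $b_e=1$. We claim that, for each nonempty proper $J\subset V$, the sum $\sum_{v\in J}x_v(c)x_v(c')$ has a Taylor coefficient in $t$ that is a nonzero rational function of $\delta$. Generic $\delta$ and small $t\neq0$ then give the required matrix.

The sum over all of $V$ is zero. Passing to the complement of $J$ if necessary, we may assume that $c\notin J$. Let $\gamma=\gamma_{cc'}$. By Lemma~\ref{lem:expansion}, the term indexed by $v$ has order exactly $\ell(c,c')+2h_v$ in $t$, where $h_v$ is the distance from $v$ to $\gamma$. For $v$ outside $\gamma$, the numbers $h_v$ are positive and distinct, by the choice of lengths. So if $J$ misses $\gamma$, a single term has least order and the claim holds. Otherwise, the coefficient of $t^{\ell(c,c')}$ is
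\[
\sum_{v\in J\cap V(\gamma)}\ \prod_{y\in V(\gamma)\setminus\{v\}}\frac1{\delta_v-\delta_y}.
\]
For a fixed $v\in J\cap V(\gamma)$, exactly one summand has a pole along $\delta_v=\delta_c$. Hence this coefficient is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
The first assertion is Lemma~\ref{lem:subsums} with $|J|=1$. Suppose that $\sigma_C(A')=\sigma_C(A)$ and fix $c_0\in C$. By \eqref{eq:weyl}, the matrix $A'$ has orthonormal eigenvectors $x_i'$, for the same eigenvalues, such that $x_i'(c_0)=x_i(c_0)$ and $x_i'(c)=\pm x_i(c)$ for $c\in C$. For $c\in C\setminus\{c_0\}$, let $J$ be the set of indices at which the sign is negative. Both $\sum_ix_i(c_0)x_i(c)$ and $\sum_ix'_i(c_0)x'_i(c)$ vanish, so $\sum_{i\in J}x_i(c_0)x_i(c)=0$. By Lemma~\ref{lem:subsums}, the sign does not depend on $i$. Hence the orthogonal matrix with $Qx_i=x_i'$ lies in $\rO_C$, and $A'=QAQ^\top$. The converse was noted in Section~\ref{sec:background}.
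\end{proof}

\begin{remark}
The data used in \cite{BM,WTC} amount to the $C\times C$ block of $(zI-A)^{-1}$. For generic $A$, each diagonal entry of this block has $n$ poles, so the block determines $\sigma_C(A)$ by \eqref{eq:weyl}. Conversely, $\sigma_C(A)$ determines the block up to conjugation by a sign matrix, by Proposition~\ref{prop:orbit}. Our upper and lower bounds therefore apply to those data as well.
\end{remark}

\section{Finiteness of the reconstruction}\label{sec:finite}

Lemma~\ref{lem:expansion} says that, near a diagonal matrix, the spectra reveal the product of the couplings along each shortest path to $C$. If these paths use every edge, each coupling can be read from a ratio of two such products. We are free to choose the lengths.

\begin{definition}
A set $C$ \emph{monitors} a connected graph $G$ if there are positive edge lengths with the following property: for every edge $e$ there are $v\in V$ and $c\in C$ such that $e$ lies on all shortest paths from $v$ to $c$.
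\end{definition}

When all lengths are equal, this is the notion of a distance-edge-monitoring set from \cite{FKKMR}. The proof below computes a Jacobian at a degenerate matrix and then perturbs, a standard device in existence problems for matrices with a given graph \cite{MoS}.

\begin{theorem}\label{thm:monitor}
If $C$ monitors $G$, then $C$ is a local gateway of $G$.
\end{theorem}

\begin{proof}
After a small change of the lengths, every shortest path is one of the old shortest paths. So we may assume that the lengths are rational and that shortest paths are unique. After scaling, the lengths are integers. Fix $\delta^0$ with distinct entries and let $b^0=(1,\dots,1)$. By Lemma~\ref{lem:expansion}, the map
\[
\Phi_t(\delta,b)=\Big((\lambda_v)_{v\in V},\ \big(t^{-\ell(v,c)}x_v(c)\big)_{v\in V,\,c\in C}\Big)
\]
is analytic in $(\delta,b,t)$ near $(\delta^0,b^0,0)$, and $\Phi_0(\delta,b)=(\delta,(g_{vc}))$.

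Each edge $e$ lies on a shortest path that ends at some $c\in C$. Write $e=vu$, where $u$ is the end closer to $c$. Then $\gamma_{vc}$ consists of $e$ followed by $\gamma_{uc}$. Hence $g_{vc}/g_{uc}=b_e\,\rho_e(\delta)$, where the rational function $\rho_e$ is finite and nonzero at $\delta^0$. Thus $\Phi_0$ has a smooth left inverse near $(\delta^0,b^0)$, and its differential there is injective. The same is then true of the differential of $\Phi_t$ for small $t$. Fix such a $t\neq0$ and a neighborhood of $(\delta^0,b^0)$ on which $\Phi_t$ is injective.

The linear isomorphism $(\delta,b)\mapsto H_t(\delta,b)$ identifies this neighborhood with an open subset of $S(G)$. Consider a continuous curve in this subset along which $\sigma_C$ is constant. By \eqref{eq:weyl} and continuity, all $\lambda_v$ and all $x_v(c)$ with $c\in C$ are constant along it. So $\Phi_t$ is constant, and the curve is a point. Lemma~\ref{lem:rank} completes the proof.
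\end{proof}

\begin{example}
Any one vertex monitors a tree. So two spectra determine a generic matrix on a tree up to finitely many possibilities. Also, a set that monitors $G$ monitors every subdivision of $G$: split the length of each edge among its pieces.
\end{example}

\subsection{Planar graphs}

We find the lengths from a Schnyder wood. These structures were introduced for triangulations in \cite{Sch}. The following facts for $3$-connected graphs are from \cite{Fel}; see also \cite[Chapter 2]{FelBook}. Indices are taken modulo $3$.

\begin{theorem}[Schnyder, Felsner]\label{thm:schnyder}
Let $G$ be a $3$-connected plane graph, and let $c_1,c_2,c_3$ be distinct vertices of its outer face. There are spanning trees $T_1,T_2,T_3$, with $T_i$ directed towards $c_i$, that have the following properties.
\begin{enumerate}
\item Each edge lies in exactly one tree, or in exactly two trees with opposite directions. The edges of the outer face lie in two trees.
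\item For each vertex $v$, the three paths $P_i(v)$ from $v$ to $c_i$ in $T_i$ meet pairwise only in $v$. They divide the bounded faces into three regions $R_1(v),R_2(v),R_3(v)$, where $R_i(v)$ lies between $P_{i-1}(v)$ and $P_{i+1}(v)$.
\item If $u\to v$ is an arc of $T_i$, then $R_i(u)\subsetneq R_i(v)$, and $R_j(u)\supseteq R_j(v)$ for $j\neq i$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:planar-local}]
Draw $G$ with the three vertices $c_1,c_2,c_3$ on the outer face, and take trees as in Theorem~\ref{thm:schnyder}. Let $r_i(v)$ be the number of faces in $R_i(v)$, so that $r_1+r_2+r_3$ is constant. For an edge traversed from $u$ to $v$, put $\Delta_i=r_i(v)-r_i(u)$. Define $\ell_{uv}=\max_i|\Delta_i|$, which is positive by (1) and (3). We claim that
\begin{equation}\label{eq:tight}
\Delta_i=\ell_{uv}\quad\text{if and only if}\quad u\to v\text{ is an arc of }T_i.
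\end{equation}

Suppose first that the edge lies in two trees, with $u\to v$ in $T_j$ and $v\to u$ in $T_k$. By (3), we have $\Delta_j>0$ and $\Delta_k<0$, and the third difference is zero. Hence $\Delta_j=-\Delta_k=\ell_{uv}$, and \eqref{eq:tight} holds for both directions of the edge.

Suppose next that the edge lies only in $T_j$, directed from $u$ to $v$. By (1) it is an inner edge. It lies on $P_j(u)$, so one of its two faces is in $R_{j-1}(u)$ and the other is in $R_{j+1}(u)$. It lies on none of the three paths from $v$, so both faces are in the same region $R_k(v)$. If $k\neq j$, then (3) would put both faces in $R_k(u)$. Therefore $k=j$. By (3), this gives $\Delta_{j-1}<0$ and $\Delta_{j+1}<0$. So $\Delta_j=|\Delta_{j-1}|+|\Delta_{j+1}|$ is strictly larger than both summands. Again \eqref{eq:tight} holds for both directions.

Summing $\Delta_i$ along a path from $v$ to $c_i$ shows that its length is at least $r_i(c_i)-r_i(v)$. By \eqref{eq:tight}, equality holds exactly for $P_i(v)$. Thus $P_i(v)$ is the unique shortest path from $v$ to $c_i$. Every edge lies on such a path, by (1). Hence $\{c_1,c_2,c_3\}$ monitors $G$, and Theorem~\ref{thm:monitor} applies.
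\end{proof}

\subsection{Grids}

Take the vertex set of the grid to be $\prod_{i=1}^d\{0,\dots,m_i-1\}$. The neighbors of the corner $0$ are the unit vectors of $\mathbb Z^d$, which we denote by $c_1,\dots,c_d$. A \emph{down-set} is a set of vertices that is closed under decreasing coordinates. Theorem~\ref{thm:grid}(1) is the case $W=V$ of the next statement.

\begin{proposition}\label{prop:downset}
Let $W$ be a down-set that contains $c_1,\dots,c_d$. Then $\{c_1,\dots,c_d\}$ is a local gateway of the subgraph induced by $W$.
\end{proposition}

\begin{proof}
We check the hypothesis of Theorem~\ref{thm:monitor}. Take indices modulo $d$. For a vertex $y$, let $z_i(y)$ be the largest $z\in\{0,\dots,d-1\}$ such that $y_{i+1}=\cdots=y_{i+z}=0$. Give the edge from $y$ to $y+c_i$ the length $\Lambda-z_i(y)$. Here $\Lambda$ is so large that all lengths are positive and shortest paths have as few edges as possible.

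Let $v\in W$ with $v_j\geq1$. We claim that the unique shortest path from $c_j$ to $v$ raises the coordinates to their final values in the order $j,j+1,\dots,j-1$. After a cyclic relabeling, we may assume that $j=1$. The paths from $c_1$ to $v$ with fewest edges are the increasing paths. They all lie in $W$, and they all have the same number of steps in each direction. Along them $y_1\geq1$. Hence $z_i(y)\leq d-i$, with equality if and only if $y_{i+1}=\cdots=y_d=0$. Equality holds at every step exactly when the coordinates are raised in the order $1,\dots,d$. This proves the claim.

Now consider an edge $\{v-c_i,v\}$. If $v=c_i$, it is the unique shortest path from $0$ to $c_i$. Otherwise, let $j$ be the first index in the list $i+1,\dots,i+d$ with $v_j\geq1$. By the claim, our edge is the last edge of the unique shortest path from $c_j$ to $v$.
\end{proof}

\section{Uniqueness of the reconstruction}\label{sec:unique}

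The idea is that a generic failure of uniqueness produces a continuous family of orthogonal changes of basis. Finiteness for subgraphs then forces this family to respect more and more coordinate subspaces. Deducing global from local uniqueness by deleting vertices has a precedent in Tanigawa's theorem that vertex-redundantly rigid graphs are globally rigid \cite{Tan}.

We allow the second solution to be supported on a different graph.

\begin{proposition}\label{prop:dichotomy}
Let $G$ be connected, with local gateway $C\neq\emptyset$. Let $G'$ be a graph on $V$ with at most as many edges as $G$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] For generic $A\in S(G)$, every $A'\in S(G')$ with $\sigma_C(A')=\sigma_C(A)$ equals $PAP^\top$ for a signed permutation matrix $P\in\rO_C$.
\item[(b)] There are nonempty open sets $\cU\subseteq S(G)$ and $\cU'\subseteq S(G')$, and a continuous map $Q\colon\cU\to\rO_C$, such that $\phi(A)=Q(A)AQ(A)^\top$ is a homeomorphism from $\cU$ onto $\cU'$ and no $Q(A)$ is a signed permutation matrix.
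\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (a) fails. Consider the pairs $(A,A')\in S(G)\times S(G')$ such that $\sigma_C(A')=\sigma_C(A)$ but $A'$ is not of the form in (a). They form a semialgebraic set. Its projection to $S(G)$ lies in no proper algebraic subset, so it has nonempty interior. Hence there are a nonempty open set $\cU$ and a smooth map $\phi\colon\cU\to S(G')$ whose graph consists of such pairs.

By Lemma~\ref{lem:rank}, we may shrink $\cU$ so that $\sigma_C$ is an immersion on it. We may also assume that Proposition~\ref{prop:orbit} applies to all its points. Since $\sigma_C\circ\phi=\sigma_C$, the map $\phi$ is an immersion. As $\dim S(G')\leq\dim S(G)$, the two dimensions are equal. After shrinking again, $\phi$ is a diffeomorphism onto an open set $\cU'$.

Fix $c_0\in C$. By Proposition~\ref{prop:orbit}, we have $\phi(A)=Q(A)AQ(A)^\top$ with $Q(A)\in\rO_C$. Changing the sign of $Q(A)$ if necessary, we get $Q(A)e_{c_0}=e_{c_0}$. Then $Q(A)A^je_{c_0}=\phi(A)^je_{c_0}$ for all $j$. The vectors $A^je_{c_0}$, $0\leq j<n$, form a basis, because the eigenvalues of $A$ are simple and no eigenvector vanishes at $c_0$. So $Q$ is continuous. By the choice of $\phi$, no $Q(A)$ is a signed permutation matrix.
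\end{proof}

In case (b), we may shrink $\cU$ and $\cU'$ so that they avoid any given proper algebraic subsets. We will therefore always assume the following, for all $A\in\cU$ and all $B\subsetneq V$:
\begin{itemize}
\item $A(B)$ has simple eigenvalues;
\item if $C\setminus B$ is a local gateway of $G-B$, then the fiber of $\sigma_{C\setminus B}$ in $S(G-B)$ through $A(B)$ is finite.
\end{itemize}
We assume the same for $\cU'$ and $G'$.

We say that $B\subseteq V$ is \emph{matched} with $B'\subseteq V$ if $Q(A)\R^B=\R^{B'}$ for all $A\in\cU$. This relation is compatible with unions, intersections and complements. Each singleton in $C$ is matched with itself, so matched sets satisfy $C\setminus B=C\setminus B'$. Write $N'$ for neighborhoods in $G'$.

\begin{lemma}[Propagation]\label{lem:propagation}
Assume (b), and let $B\subsetneq V$ be matched with $B'$. If $C\setminus B$ is a local gateway of both $G-B$ and $G'-B'$, then $N(B)$ is matched with $N'(B')$.
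\end{lemma}

\begin{proof}
Let $A\in\cU$ and $v\in N(B)$, and choose a neighbor $u\in B$ of $v$. For $s$ in a small interval around $0$, the matrix $A_s=A+s(e_ue_v^\top+e_ve_u^\top)$ lies in $\cU$. Put $Q_s=Q(A_s)$ and $A_s'=\phi(A_s)$. The matrix $Q_s$ restricts to an isometry $\hat Q_s\colon\R^{V\setminus B}\to\R^{V\setminus B'}$. Since $A_s(B)=A(B)$, we have
\[
A'_s(B')=\hat Q_s\,A(B)\,\hat Q_s^\top .
\]
Hence $\sigma_{C\setminus B}(A'_s(B'))$ does not depend on $s$. The fiber in $S(G'-B')$ through $A_0'(B')$ is finite, so $A'_s(B')=A'_0(B')$ by continuity. Only finitely many isometries conjugate $A(B)$ to $A'_0(B')$, because the eigenvalues are simple. Therefore $\hat Q_s=\hat Q_0$ for all $s$ in the interval.

Let $\pi$ and $\pi'$ be the coordinate projections onto $\R^{V\setminus B}$ and $\R^{V\setminus B'}$. Then
\[
\hat Q_0(\pi Ae_u+se_v)=\pi'Q_sA_se_u=\pi'A_s'Q_se_u .
\]
The right side lies in $\R^{N'(B')}$, because $Q_se_u\in\R^{B'}$ and $A_s'\in S(G')$. Comparing two values of $s$ gives $Q(A)e_v\in\R^{N'(B')}$. Thus $Q(A)\R^{N(B)}\subseteq\R^{N'(B')}$. The same argument, applied to $\phi^{-1}$ and $Q^\top$, gives the reverse inclusion.
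\end{proof}

\subsection{Planar graphs}

We prove a stronger form of Theorem~\ref{thm:planar-global}, in which the graph is also unknown. When $G$ is a triangulation, the condition on the number of edges holds automatically.

\begin{theorem}\label{thm:unknown}
Let $G$ and $C$ be as in Theorem~\ref{thm:planar-global}. Let $G'$ be a $4$-connected planar graph on $V$ that contains the same two triangles and has at most as many edges as $G$. Then alternative (a) of Proposition~\ref{prop:dichotomy} holds.
\end{theorem}

\begin{proof}
In a $4$-connected planar graph every triangle bounds a face, so each edge lies in at most two triangles. Write the two given triangles as $c_1c_2c_3$ and $c_1c_2c_4$. By Theorem~\ref{thm:planar-local}, the set $C$ is a local gateway of $G$.

We claim that $C\setminus\{v\}$ is a local gateway of $G-v$ for every vertex $v$. The graph $G-v$ is $3$-connected. If $v\notin\{c_1,c_2\}$, one of the two triangles is still a face of $G-v$. If $v\in\{c_1,c_2\}$, the other three vertices of $C$ are neighbors of $v$, so they lie on a common face of $G-v$. In both cases Theorem~\ref{thm:planar-local} proves the claim. The same holds for $G'$.

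Suppose that (b) holds. Call $v$ \emph{pinned} if $\{v\}$ is matched with a singleton $\{v'\}$. The vertices of $C$ are pinned. If $v$ is pinned, then $N(v)$ is matched with $N'(v')$, by the claim and Lemma~\ref{lem:propagation}. Now let $uvx$ and $uvy$ be distinct triangles of $G$, with $u,v,x$ pinned. Then
\begin{equation}\label{eq:step}
\{y\}=\big(N(u)\cap N(v)\big)\setminus\{x\}.
\end{equation}
So $\{y\}$ is matched with a set, which is a singleton by dimension. Thus $y$ is pinned.

The dual of a $3$-connected planar graph is $3$-connected. So the dual of $G$ stays connected when the non-triangular faces, of which there are at most two, are removed. Also, every vertex lies on at least four faces, hence on a triangle. Starting from $c_1c_2c_3$ and crossing one edge at a time, we find that every vertex is pinned. Then $Q(A)$ is a signed permutation matrix, which contradicts (b).
\end{proof}

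\begin{proof}[Proof of Theorem~\ref{thm:planar-global}]
Apply Theorem~\ref{thm:unknown} with $G'=G$. A generic $A$ is nonzero on every edge. So if $PAP^\top\in S(G)$, the permutation underlying $P$ is an automorphism of $G$, and it fixes $C$ pointwise. By \eqref{eq:step}, an automorphism that fixes $u,v,x$ also fixes $y$. Crossing edges as before, it fixes every vertex. Hence $P$ is a sign matrix.
\end{proof}

\subsection{Grids}

Here we delete whole layers instead of single vertices.

\begin{proof}[Proof of Theorem~\ref{thm:grid}(2)]
Let $w=(m_1-1,\dots,m_d-1)$ and $C=\{c_1,\dots,c_d,w\}$. Let $L_r$ be the set of vertices with coordinate sum $r$, and let $B_r$ be the set of vertices with coordinate sum at least $r$. Let $h\geq2$ be the coordinate sum of $w$. Apply Proposition~\ref{prop:dichotomy} with $G'=G$, and suppose that (b) holds.

The set $B_h=\{w\}$ is matched with itself. Suppose that $B_r$ is matched with itself, where $2\leq r\leq h$. Its complement is a down-set that contains $c_1,\dots,c_d$. By Proposition~\ref{prop:downset} and Lemma~\ref{lem:propagation}, the set $N(B_r)=L_{r-1}$ is matched with itself. Hence so is $B_{r-1}$. By induction, each of $L_1,\dots,L_h$ is matched with itself, and so is the remaining layer $L_0$.

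There are no edges inside a layer. Hence the block of $Q(A)$ on $L_r$ conjugates a diagonal matrix with distinct entries to a diagonal matrix, and it is a signed permutation matrix. This contradicts (b), so (a) holds.

It remains to see that an automorphism of $G$ that fixes $C$ pointwise is trivial. It preserves the distance to $w$, hence each layer, and it fixes $L_0\cup L_1$ pointwise. A vertex of $L_r$ with $r\geq2$ is determined by its set of neighbors in $L_{r-1}$. Indeed, if there are at least two such neighbors, the vertex is their coordinatewise maximum. If there is only one, then that neighbor is $(r-1)c_i$ for some $i$, and the vertex is $rc_i$. By induction on $r$, the automorphism is the identity.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now show that the constants in the main theorems cannot be lowered. The basic obstruction is a parameter count.

\begin{proposition}\label{prop:count}
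If $C$ is a local gateway of $G$ and $|C|=k$, then at most $k(n-k)$ edges of $G$ have an end outside $C$.
\end{proposition}

\begin{proof}
There are $k(n-k)+\binom{n-k}2$ pairs of vertices not contained in $C$. Suppose that more than $k(n-k)$ of them are edges, so that fewer than $\binom{n-k}2$ are non-edges. Let $A\in S(G)$ have simple eigenvalues. The skew-symmetric matrices $K$ with $Ke_c=0$ for all $c\in C$ form a space of dimension $\binom{n-k}2$. For such $K$, the symmetric matrix $KA-AK$ vanishes on $C\times C$. Hence the condition $KA-AK\in S(G)$ imposes fewer than $\binom{n-k}2$ linear equations, and it has a solution $K\neq0$.

A matrix that commutes with $A$ is a polynomial in $A$, hence symmetric. So $KA-AK\neq0$. This vector is tangent to the curve $e^{sK}Ae^{-sK}$, along which $\sigma_C$ is constant. Thus the differential of $\sigma_C$ on $S(G)$ has a kernel on a dense set, and hence everywhere. By Lemma~\ref{lem:rank}, the set $C$ is not a local gateway.
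\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}(3)]
The grid has $n\sum_i(1-1/m_i)\geq(d-1)n$ edges. By Proposition~\ref{prop:count}, a local gateway has size $k\geq1$ and $|E|\leq k(n-k)+\binom k2<kn$. So $k\geq d$.
\end{proof}

\begin{corollary}\label{cor:three}
In a planar triangulation with $n\geq4$ vertices, the smallest local gateways have exactly three vertices, and they are triangles.
\end{corollary}

\begin{proof}
There are $3n-6$ edges. For $k\leq2$ we have $3n-6-\binom k2>k(n-k)$. For $k=3$, Proposition~\ref{prop:count} allows at most $3n-9$ edges with an end outside $C$, so $C$ spans three edges. Every face is a local gateway, by Theorem~\ref{thm:planar-local}.
\end{proof}

\begin{example}
Glue a copy of $K_4$ along each edge of a cycle of length $m$. The result is a $2$-connected planar graph. The two new vertices $u,v$ of each copy are adjacent and have the same other neighbors. Conjugation by any rotation of $\R^{\{u,v\}}$ therefore preserves $S(G)$. So every local gateway contains $u$ or $v$, and it has at least $m$ vertices. Thus Theorem~\ref{thm:planar-local} fails for $2$-connected graphs, with any fixed number of vertices.
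\end{example}

\begin{example}
Suppose that $G$ contains a triangle $u_1u_2u_3$ and three more vertices $v_1,v_2,v_3$, such that the neighbors of $u_i$ outside the triangle are exactly the two $v_j$ with $j\neq i$. We claim that every gateway contains some $u_i$.

Let $A\in S(G)$ be generic. Let $A_1$ be its block on the triangle, and let $y_i=(A_{u_1v_i},A_{u_2v_i},A_{u_3v_i})\in\R^3$. The $i$-th coordinate of $y_i$ is zero. On the plane $y_1^\perp$, consider the quadratic form
\[
f(q)=\langle q,y_2\rangle\langle q,y_3\rangle-\langle q,q\rangle\langle y_2,y_3\rangle .
\]
It vanishes at $(1,0,0)$. For $y_1=(0,1,1)$, $y_2=(1,0,2)$, $y_3=(1,1,0)$, it vanishes on exactly two lines, spanned by $(1,0,0)$ and $(4,-1,1)$. So its discriminant is generically nonzero, and there is a real unit vector $q_1\neq\pm(1,0,0)$ in $y_1^\perp$ with $f(q_1)=0$.

Since $\langle y_1,y_2\rangle\neq0$, we have $q_1\times y_2\neq0$. Let $q_2$ and $q_3$ be unit vectors along $q_1\times y_2$ and $q_1\times(q_1\times y_2)$. Then $q_1,q_2,q_3$ are orthonormal and $\langle q_i,y_i\rangle=0$ for each $i$; for $i=3$ this is the equation $f(q_1)=0$. Let $Q$ act on the triangle by the matrix with rows $q_1,q_2,q_3$, and as the identity elsewhere. Then $QAQ^\top\in S(G)$, and $Q\in\rO_C$ if $C$ misses the triangle. The diagonal entry of $QAQ^\top$ at $u_1$ is $q_1^\top A_1q_1$. It generically differs from that of $A$, because $q_1$ does not depend on $A_1$. Conjugation by a sign matrix preserves the diagonal, so the claim follows.

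The octahedron is a $4$-connected triangulation, and each of its triangles can play the role of $v_1v_2v_3$. By the claim and Corollary~\ref{cor:three}, it has no gateway with three vertices. So the number four in Theorem~\ref{thm:planar-global} is best possible. Next, inserting such a triangle $u_1u_2u_3$ into each of $m$ faces of a triangulation gives a $3$-connected triangulation whose gateways all have at least $m$ vertices. So $4$-connectivity is needed too.
\end{example}

\section{Networks of masses and springs}\label{sec:springs}

Place a mass $\mu_v>0$ at each vertex of a connected graph $G$, and a spring of stiffness $\kappa_e>0$ on each edge. Each mass has one degree of freedom, as in the transverse vibration of a net. The equation of motion is $M\ddot\xi=-L\xi$, where $M=\diag(\mu)$ and $L$ is the Laplacian of $G$ with weights $\kappa$. The squared natural frequencies are the eigenvalues of
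\[
A=M^{-1/2}LM^{-1/2}\in S(G).
\]
When the mass at $c$ is clamped, they are the eigenvalues of $A(c)$.

\begin{corollary}\label{cor:springs}
Let $C$ be a gateway of $G$. For Lebesgue almost every $(\mu,\kappa)$, the frequencies of the free network, and of the $|C|$ networks with one vertex of $C$ clamped, determine $(\mu,\kappa)$ up to a common factor. If $C$ is a local gateway, they leave finitely many possibilities up to a common factor.
\end{corollary}

\begin{proof}
The kernel of $A$ is spanned by $(\sqrt{\mu_v})_{v\in V}$, so $A$ determines $(\mu,\kappa)$ up to a common factor. The entries of $A$ on the edges are negative. If $DAD$ also has this property, then $D=\pm I$, because $G$ is connected.

It remains to check genericity. Let $F$ be a nonzero polynomial on $S(G)$ that vanishes on the exceptional set in the definition of a (local) gateway. Every matrix in $S(G)$ that is negative on all edges has the form $A+sI$ with $A$ as above. Indeed, take $s$ to be its least eigenvalue and $(\sqrt{\mu_v})$ a positive eigenvector for $s$, which exists by the Perron--Frobenius theorem. Hence $F(A+sI)$ is a nonzero analytic function of $(\mu,\kappa,s)$. For almost every $(\mu,\kappa)$, it is nonzero for some $s$. Finally, $\sigma_C(A')=\sigma_C(A)$ if and only if $\sigma_C(A'+sI)=\sigma_C(A+sI)$, so the conclusion for $A+sI$ passes to $A$.
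\end{proof}

By Theorem~\ref{thm:grid}, four lists of frequencies determine almost every rectangular net up to scale, and five determine almost every three-dimensional lattice, whatever its size.

\section*{Discussion}

For generic weights, the number of accessible vertices needed to recover a well-connected planar network or a lattice does not grow with its size. We have found the exact minimum for finiteness on all triangulations and all large grids. For uniqueness, our bounds are within one of the minimum on each $4$-connected triangulation and each large grid. We do not know whether $d$ vertices already give uniqueness on the $d$-dimensional grid, or whether Theorem~\ref{thm:planar-global} extends to all $4$-connected planar graphs.

Zero forcing keeps two advantages. It applies to every matrix with prescribed signs on the edges, and it comes with a reconstruction algorithm. Our proofs neither describe the exceptional matrices nor estimate stability. An efficient and stable reconstruction from a bounded number of spectra remains to be found.

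\end{document}
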